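# Memory Design with Three Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker with $S$ memory states observes an unending stream of independent signals and must identify the distribution that generates them. Hellman and Cover (1970) solved this problem for two hypotheses, and the case of three has remained open. We determine the optimal error exponent for three hypotheses and arbitrary signal distributions, together with the full trade-off among the six kinds of error. We treat each transition of the memory as a binary indicator of the signal, which turns memory design into a problem in the plane of likelihood ratios. In that plane we show that no rule has a better exponent than a star with three legs. This simplicity ends at three: with four hypotheses, a rule with cycles can beat every tree.

## 1 Introduction

Many institutions compress a long record into one of finitely many categories. A lender keeps a credit grade, an insurer keeps a risk class, and an employer keeps a rank. When news arrives, the category is revised and the news itself is discarded. How accurate can such a system be? Which news should move it, and how should its categories be connected?

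Hellman and Cover (1970) answered these questions when there are two hypotheses. The memory states should form a line, and only the most extreme signals should cause a move. The error then falls exponentially in the number of states, at a rate set by the largest and smallest likelihood ratios. Their proof sorts the memory states by a likelihood ratio. With three hypotheses, likelihood ratios lie in a plane and cannot be sorted. One state may help with several comparisons at once, and it is unclear how much a designer can gain from this.

We obtain three results. First, we represent any memory rule by a family of translates of a single set, the set of log-likelihood ratios of all binary indicators of the signal. Second, we use this representation to find the exact error exponent for three hypotheses. It is the value of a convex minimization in three variables, and a star-shaped memory attains it. No assumption on the signals is needed. Third, we give a four-hypothesis problem in which trees are strictly suboptimal.

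The main difficulty is the bound that applies to all rules. A memory can combine evidence collected in distant states, so its translates need not form a connected set. We show that such combinations save at most $o(S)$ states. Our results concern exponents. We do not determine the exact error at a fixed $S$, or the exponent for four or more hypotheses.

### 1.1 Related Literature

Our starting point comes from contract theory. Mahzoon, Shourideh and Zetlin-Jones (2023) study an agent who chooses the indicator on which she is paid. They describe an indicator by its likelihood ratios across all efforts, show that garbling selects points in the convex hull of the original ratios, and show that binary indicators suffice. The positions of the points determine the outcome, and their probabilities do not. We apply this idea to every transition of a memory rule, with hypotheses in place of efforts.

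The model, the use of rare transitions, and the two-hypothesis bound in Proposition 1(ii) are due to Hellman and Cover (1970). Early work on more hypotheses includes Sagalowicz (1970) and Hellman (1972). Yakowitz (1974) constructs automata that reach any desired accuracy. Shubert (1974) derives an error bound for three hypotheses, and Chandrasekaran and Lakshmanan (1978) give close-to-optimal rules for Bernoulli signals. To our knowledge, none of this work determines the exponent for general signals.

Berg, Ordentlich and Shayevitz (2024) survey the field. Managoli and Prabhakaran (2026) find the exact exponent for two hypotheses with adversarial signals. In economics, Wilson (2014) studies the binary problem. Leung (2020) allows more hypotheses and uses star-shaped rules, but does not characterize the optimum, which he describes as intractable in general.

Our proof also borrows three classical devices: Maxwell's (1864) lifting of a balanced planar network to a piecewise linear function, an elementary case of compensated compactness (Murat, 1978), and a calibration in the style of Lawlor and Morgan (1994).

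Section 2 works through an example, and Section 3 sets up the model. Section 4 develops the geometry and constructs the stars. Section 5 gives the optimal exponent, Section 6 treats four hypotheses, and Section 7 concludes. The Appendix proves the main bound.

## 2 A Simple Example

Let the hypothesis $\theta$ and the signal $x$ both lie in $\{1,2,3\}$. The signal equals $\theta$ with probability $3/5$ and takes each other value with probability $1/5$.

Arrange $S=3n+1$ states as a center with three legs of length $n$. On leg $i$, move outward after signal $i$ and inward after either other signal. At the tip of leg $i$, announce $i$, and make the inward move only with a very small probability. Almost all time is then spent at the tips.

Each step along leg $i$ multiplies the stationary weight by $3/2$ if $\theta=i$ and by $1/4$ otherwise. A step therefore gains a factor of $6$ against both rivals. The error approaches $2/(6^n+2)$, so the exponent is $\frac13\log 6\approx0.597$.

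Pooling the two unfavorable signals is useful. A step that retreats on only one of them gains a factor of $9$ against one rival and $3$ against the other. Alternating such steps gains $\sqrt{27}<6$ per step. Thus garbled signals matter here, whereas extreme signals suffice with two hypotheses.

The Hellman–Cover bound for a pair of hypotheses only shows that the exponent is at most $\log3\approx1.099$. We will see that the star is optimal.

## 3 Model

The hypothesis is $\theta\in\{1,2,3\}$. Signals are independent draws from a distribution $P_\theta$ on a measurable space $X$.

**Definition 1.** A *rule* with $S$ states consists of an initial state, transition probabilities $\sigma(v\mid u,x)$, and a decision $d(u)\in\{1,2,3\}$ for each state $u$.

In each period the decision maker announces $d(u)$, observes a signal $x$, and moves to $v$ with probability $\sigma(v\mid u,x)$. Under $\theta$, her state is a Markov chain with transition probabilities
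$$p_\theta(u,v)=\int\sigma(v\mid u,x)\,dP_\theta(x).$$
Let $\pi_\theta$ be its long-run average distribution. The frequency with which she announces $j$ under hypothesis $i$, and the optimal error, are
$$\varepsilon_{ij}=\sum_{v:\,d(v)=j}\pi_i(v),\qquad \varepsilon^*(S)=\inf_{\text{rules}}\ \max_i\sum_{j\ne i}\varepsilon_{ij}.$$

**Definition 2.** An array $(E_{ij})_{i\ne j}$ of positive numbers is *achievable* if there are rules, one for each $S$, with $\varepsilon_{ij}\le \exp(-E_{ij}S+o(S))$ for all $i\neq j$.

### 3.1 Remarks on the Environment

**Priors.** Under any full-support prior, the optimal Bayes error is within a constant factor of $\varepsilon^*(S)$. It therefore has the same exponent.

**Positive rules.** Call a rule *positive* if $p_\theta(u,v)>0$ for all $\theta,u,v$. Any rule can be approximated by positive rules with the same states. In each period, restart with probability $\rho$ from a distribution that puts mass $1-\rho$ on the initial state and spreads the rest uniformly. The new stationary distribution is an Abel average of the original chain, and it converges to $\pi_\theta$ as $\rho\to0$. Lower bounds on the error need only be proved for positive rules.

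## 4 A Geometric Analysis of Memory

Log-likelihood ratios live in the plane $\Pi=\mathbb R^3/\mathbb R(1,1,1)$. The images of the unit vectors satisfy $e_1+e_2+e_3=0$. We use the norm $|y|=\max_i y_i-\min_i y_i$.

The map $F\mapsto\log F$ identifies the open probability simplex with $\Pi$. We call a subset of $\Pi$ *mixture-convex* if it is convex in the simplex. We call a curve *straight* if it is straight in the simplex.

An *indicator* is a measurable $f:X\to[0,1]$ such that $p_\theta(f)=\int f\,dP_\theta>0$ for every $\theta$. It describes a binary garbling of the signal. Define
$$L=\{\log p(f): f\text{ is an indicator}\}\subset\Pi .$$
This set is mixture-convex and contains the origin. It is the likelihood-ratio hull of Mahzoon, Shourideh and Zetlin-Jones (2023) in logarithmic coordinates. The *width* of a linear function $\varphi$ on $\Pi$ is
$$\operatorname{wd}(\varphi)=\sup_L\varphi-\inf_L\varphi\in[0,\infty].$$

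For a positive rule, define the position of a state, its translate of $L$, and the flow between two states by
$$z_u=\big(\log\pi_\theta(u)\big)_\theta\in\Pi,\qquad C_u=z_u+\overline L,\qquad F_{uv}=\big(\pi_\theta(u)p_\theta(u,v)\big)_\theta .$$

**Proposition 1.** *Every positive rule has the following properties.*

*(i) For all $u,v$, we have $z_u\in C_u$ and $\log F_{uv}\in C_u$. Moreover, $\sum_vF_{uv}=\sum_vF_{vu}$.*

*(ii) If $\varphi(y)=y_i-y_j$ has finite width, then $|\varphi(z_u)-\varphi(z_v)|\le(S-1)\operatorname{wd}(\varphi)$.*

*(iii) Let $\Lambda_u\in\mathbb R^3$ be vectors such that, for all $u,v$, $(\Lambda_u-\Lambda_v)\cdot F\ge0$ whenever $\log F$ lies in some neighborhood of $C_u$. Then all the $\Lambda_u$ are equal.*

*Proof.* Part (i) holds because $\sigma(v\mid u,\cdot)$ is an indicator and $\pi_\theta$ is stationary.

For (ii), the closures of the sets $\varphi(C_u)$ are $S$ translates of one interval. Suppose their union had a gap at $t$. Flows from states above the gap would satisfy $F_i>e^tF_j$, and flows from states below it would satisfy $F_i<e^tF_j$. The total flows across the gap in the two directions could not then be equal. So the union is an interval, and the bound follows.

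For (iii), part (i) gives $\sum_{u,v}(\Lambda_u-\Lambda_v)\cdot F_{uv}=0$. Each term is nonnegative, so each vanishes. A linear function with a local minimum is zero, so $\Lambda_u=\Lambda_v$. ∎

To interpret (iii), think of $\Lambda_u$ as the payoffs of the action taken in state $u$. If the states disagree about the best action, then some further indicator must be able to bring some state arbitrarily close to indifference.

We next introduce weights on the six kinds of error. A *circulation* is an array $a=(a_{ij})_{i\ne j}$ of nonnegative numbers with total sum one and
$$\sum_{j\neq i}a_{ij}=\sum_{j\neq i}a_{ji}=:m_i\quad\text{for every }i.$$
Set
$$\varphi_i^a(y)=\sum_{j\ne i}a_{ji}(y_i-y_j),\qquad H(a)=\max_i\operatorname{wd}(\varphi_i^a).\tag{1}$$
The three functions $\varphi^a_i$ sum to zero. The function $H$ is convex and lower semicontinuous.

**Lemma 1.** *For every $y\in\Pi$ and $i\ne j$, $\ a_{ij}|y_i-y_j|\le\max_l|\varphi^a_l(y)|$.*

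*Proof.* Relabel so that $y_1\ge y_2\ge y_3$. Then $\varphi^a_1(y)$ is at least each of $a_{21}(y_1-y_2)$ and $a_{31}(y_1-y_3)$. It is also at least $m_1(y_1-y_2)\ge a_{12}(y_1-y_2)$. The same argument applied to $-\varphi^a_3(y)$ covers the other three pairs. ∎

### 4.1 Star-Shaped Rules

In a *tree rule*, the transitions between distinct states form a tree, and both directions of each edge are triggered by indicators. A *star* is a tree rule made of three paths joined at a center.

**Proposition 2.** *Suppose $\sum_{i\neq j} a_{ij}E_{ij}\le H(a)$ for every circulation $a$. Then $(E_{ij})$ is achievable by stars.*

*Proof.* Suppose an edge from $u$ to $v$ uses the indicator $f$, and its reverse uses $f'$. A chain on a tree satisfies detailed balance, so
$$\frac{\pi_\theta(v)}{\pi_\theta(u)}=\frac{p_\theta(f)}{p_\theta(f')}.$$
Multiplying $f$ and $f'$ by small positive constants keeps the rule feasible. It also changes this ratio by any desired factor that does not depend on $\theta$.

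Let $y^1,y^2,y^3\in\mathbb R^3$, and suppose the image of $y^i$ in $\Pi$ is a sum of $n_i\ge1$ elements of $L-L$. Take a star with legs of lengths $n_i$ and tips $v_i$, and set $d(v_i)=i$. Choose the constants so that $\pi_\theta(v_i)$ is proportional to $\exp(y^i_\theta)$ as $i$ varies, and so that all other states have arbitrarily small mass. Then
$$\varepsilon_{ij}\le2\exp(y^j_i-y^i_i).\tag{2}$$

Fix $\delta>0$. The set of circulations is compact. Hence there is a finite $L_0\subset L$ such that $H_0(a)>\sum a_{ij}E_{ij}-\delta$ for all $a$, where $H_0$ is defined as in (1) with $L_0$ in place of $L$.

Let $B$ be the ordinary convex hull of $L_0-L_0$ in $\Pi$. Let $\mathcal Y$ be the set of triples $(y^i)$ whose images lie in $t_iB$ for some $t_i\ge0$ with $\sum t_i=1$. This set is convex, so the minimax theorem gives
$$\sup_{\mathcal Y}\min_{i\ne j}\big(y^i_i-y^j_i-E_{ij}\big)=\min_a\sup_{\mathcal Y}\sum_{i\ne j}a_{ij}\big(y^i_i-y^j_i-E_{ij}\big),$$
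where $a$ ranges over all probability weights on the six pairs.

If $a$ is not a circulation, the inner supremum is infinite, because a constant may be added to each $y^i$. If $a$ is a circulation, the sum equals $\sum_i\varphi_i^a(y^i)-\sum a_{ij}E_{ij}$. Its supremum is $H_0(a)-\sum a_{ij}E_{ij}>-\delta$.

So some triple in $\mathcal Y$ has $y^i_i-y^j_i\ge E_{ij}-2\delta$ for all $i\ne j$. After rounding, the vectors $Sy^i$ are within $O(1)$ of vectors that a star with $S$ states implements. Apply (2), and let $\delta\to0$ slowly as $S$ grows. ∎

## 5 The Optimal Error Exponent

The following bound is the three-hypothesis counterpart of Proposition 1(ii).

**Proposition 3.** *Let $a$ be a circulation with $H(a)<\infty$. Uniformly over positive rules with $S$ states and over states $v_1,v_2,v_3$,*
$$\sum_i\varphi_i^a(z_{v_i})\le H(a)\,S+o(S).$$

*Proof.* The proof is in the Appendix. ∎

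For a star with tips $v_i$ the bound is immediate, since each edge of leg $i$ adds at most $H(a)$ to $\varphi^a_i$. A general rule has no legs, so the proof has to find them. It treats the sets $C_u$ as obstacles and asks in which directions a decision boundary can escape from a given point. Proposition 1(iii) forbids escape in two opposite directions. At large scale, this restriction produces three disjoint regions, and their boundaries must be paid for with memory states.

**Theorem 1.** *Let $P_1,P_2,P_3$ be arbitrary distributions. An array $(E_{ij})$ of positive numbers is achievable if and only if*
$$\sum_{i\ne j}a_{ij}E_{ij}\le H(a)\quad\text{for every circulation }a.$$
*Every achievable array is achieved by stars. Moreover,*
$$\lim_{S\to\infty}-\frac1S\log\varepsilon^*(S)=E^*:=\min_a\ \max_i\ \operatorname{wd}(\varphi^a_i).$$

*Proof.* Sufficiency is Proposition 2. For necessity, suppose that $\varepsilon_{ij}\le\exp(-E_{ij}S+o(S))$ along some sequence of sizes $S\to\infty$. We may take the rules to be positive.

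For large $S$, there is a state $v_i$ with $d(v_i)=i$ and $\pi_i(v_i)\ge1/(2S)$. For $j\ne i$ we have $\pi_j(v_i)\le\varepsilon_{ji}$. Therefore
$$\sum_i\varphi^a_i(z_{v_i})\ge S\sum_{i\ne j}a_{ji}E_{ji}-o(S),$$
and Proposition 3 gives the stated inequality.

For the last claim, take all the $E_{ij}$ equal. Necessity was proved along arbitrary subsequences, so the limit exists and equals $E^*$. ∎

**Example 1.** Return to Section 2 and take $a_{ij}=1/6$. Then $\varphi_1^a(\log p(f))=\frac16\log\big(p_1^2/(p_2p_3)\big)$. Write $T=\sum_xf(x)$, so that $5p_\theta=T+2f(\theta)$. The ratio $p_1^2/(p_2p_3)$ is at most $9$. It is at least $1/4$, because $p_2+p_3\le4T/5$. By symmetry $H(a)\le\frac16\log36$, so $E^*=\frac13\log6$.

**Example 2.** Take three signals with likelihood vectors $\frac16(3,1,2)$, $\frac16(2,3,1)$ and $\frac16(1,2,3)$. By convexity and cyclic symmetry, we may set $a_{21}=a_{32}=a_{13}=\alpha/3$ and the other weights equal to $(1-\alpha)/3$.

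Sublevel sets of $\varphi_1^a$ are mixture-convex, so its maximum is attained at a single signal. Its minimum is attained at the third signal, which maximizes both $p_2/p_1$ and $p_3/p_1$. Hence
$$3H(a)=\max\Big\{\log\tfrac92+\alpha\log\tfrac43,\ \ \log6-\alpha\log\tfrac92\Big\}.$$
The minimum is at $\alpha=\log(4/3)/\log6\approx0.161$, which gives $E^*\approx0.517$. Weights with $a_{ij}=a_{ji}$ give only the bound $0.549$, so asymmetric circulations are needed.

On leg 1 of an optimal star, every step retreats on the third signal. About 84 percent of the steps advance on the first signal. The rest advance on the second signal, even though that signal is most likely under hypothesis 2.

## 6 Four Hypotheses

The model and the definition of a tree rule extend to any number of hypotheses. One might expect Theorem 1 to extend as well, with trees in place of stars. It does not.

**Proposition 4.** *There is a four-hypothesis problem in which tree rules have error exponent at most $\log2$, while other rules attain $\frac12\log6>\log 2$.*

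*Proof.* There are six signals. For $l\le4$, signal $l$ has probability $3/7$ under hypothesis $l$ and $1/7$ otherwise. Signal 5 has probability $1/7$ under hypotheses 1 and 2, and zero otherwise. Signal 6 has probability $1/7$ under hypotheses 3 and 4, and zero otherwise.

For an indicator $f$, let $t=(f(1)+f(2))/\sum_{l\le4}f(l)$, with $t=0$ if the denominator vanishes. Then
$$\Big|\log\frac{p_1}{p_2}\Big|+\Big|\log\frac{p_3}{p_4}\Big|\le\log\big((1+2t)(3-2t)\big)\le\log4 .$$
Across an edge of a tree rule, the absolute changes in $\log(\pi_1/\pi_2)$ and $\log(\pi_3/\pi_4)$ thus total at most $2\log4$. Suppose the error is at most $e^{-ES}$. As in the proof of Theorem 1, each of these two quantities must vary across states by at least $2ES-o(S)$. Hence $E\le\log2$.

For the better rule, take an initial state, a corridor of states $1,\dots,n$, and absorbing states $v_1,\dots,v_4$ with $d(v_i)=i$. The moves are as follows, and in all other cases the state stays put.

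- From the initial state, signal 5 leads to $v_2$ with probability $\rho$, and otherwise to corridor state $1$. Signal 6 leads to $v_4$ with probability $\rho$, and otherwise to corridor state $n$.
- In the corridor, signals 2 and 4 lead back to the initial state. With probability $\delta$, signal 1 moves one step up and signal 3 moves one step down, when such a step exists.
- With probability $\delta$, signal 5 leads from state $n$ to $v_1$, and signal 6 leads from state $1$ to $v_3$.

Fix $n$ and let $\delta\to0$. Under $\theta\in\{1,2\}$, a visit to the corridor ends at $v_1$ with probability $\delta^n(\gamma_\theta+o(1))$, where
$$\gamma_1=\tfrac12\left(\tfrac32\right)^{n-1},\qquad\gamma_2=\left(\tfrac14\right)^n .$$
Set $\rho=\delta^n\sqrt{\gamma_1\gamma_2}$. Under either hypothesis, the error tends to $1/(1+\sqrt{2\cdot6^{n-1}})$. Hypotheses 3 and 4 are symmetric, and $S=n+5$. ∎

The corridor does two jobs. Traversed upward, it separates hypotheses 1 and 2. Traversed downward, it separates 3 and 4. The construction needs two disjoint pairs of hypotheses, so it is unavailable with three.

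## 7 Conclusion

With three hypotheses, the value of a large memory is determined by the widths of the likelihood-ratio hull, and one leg per hypothesis is enough to attain it. The best rule may pool signals, and it may move toward a hypothesis after a signal that favors a rival. With four hypotheses, the same states can serve separate comparisons. A formula for that case must account for such reuse, and finding one remains open.

## Appendix: Proof of Proposition 3

If $a$ is supported on a single pair of hypotheses, the claim is Proposition 1(ii). Otherwise, Lemma 1 shows that $L$ is bounded. Then $H$ is continuous, and $|z_u-z_v|=O(S)$ by Proposition 1(ii). By approximation, we may therefore assume that every $a_{ij}$ is positive.

We write $\varphi_i$ for $\varphi_i^a$. The letters $i,j,k$ always denote the three hypotheses in some order. Fix $h>H(a)$ and $\eta\in(0,1/10)$, and set
$$h'=h+4\eta,\qquad R=\log(1+1/\eta).$$

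Consider a positive rule with three marked states $v_1,v_2,v_3$. Attach the three rays $z_{v_i}+\mathbb R_+e_i$, and cut ray $i$ into closed pieces of length $h/m_i$. The *obstacles* are these pieces and the sets $C_u$. Let $K$ be their union.

A *thickened obstacle* is the closed $2\eta$-neighborhood of an obstacle. Let $O$ be the union of the thickened obstacles. They have three properties.

- Their diameters are uniformly bounded.
- Each $\varphi_l$ varies by at most $h'$ on each of them. This follows from $|\varphi_l(e_i)|\le m_i$ and $|\varphi_l(y)|\le|y|$.
- They are mixture-convex. Indeed, the neighborhood of $C$ corresponds to the vectors $Y$ with $F\le Y\le e^{2\eta}F$ for some $F$ with $\log F\in C$.

### A.1 Free Directions

Directions at a point are nonzero elements of $\Pi$, up to positive scaling. The straight segment from $\log Y$ to $\log W$ has direction $(W-Y)/Y$ at its start and $(W-Y)/W$ at its end, with coordinatewise division. Lines parallel to some $e_k$ are straight.

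The *free* directions at points outside $K$ are those generated by finitely many applications of three rules.

1. A direction is free at $y$ if the straight path from $y$ in that direction misses $K$ all the way to the boundary of the simplex.
2. If a straight segment misses $K$ and its direction is free at its end, then its direction is free at its start.
3. A nonzero nonnegative combination of directions free at $y$ is free at $y$.

**Lemma 2.** *Two opposite directions are never free at the same point.*

*Proof.* To a point $\log W$ and a direction $d$, associate the linear function $Y\mapsto\det(W,W\circ d,Y)$, where $\circ$ is the coordinatewise product. It depends linearly on $d$. It vanishes on the corresponding straight line and is positive on one side, which we call the left. Along an oriented straight line, it changes only by a positive factor.

By induction on the three rules, a free direction at $\log W$ yields a nonempty finite network of oriented straight segments that miss $K$. Each segment is labeled by a linear function that vanishes on it and is positive on its left. At $\log W$, outgoing minus incoming labels sum to the associated function. At every other point of the open simplex, they sum to zero.

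If $d$ and $-d$ were both free, adding their networks would give a network $N$ that is balanced everywhere. Define a vector $\Lambda(y)$ for $y\notin N$ as follows. Start from zero at a base point, add the label when crossing a segment from right to left, and subtract it when crossing from left to right. By balance, the result does not depend on the path. It is locally constant off $N$.

Along a generic straight segment from $y$ to $y'=\log Y'$, every increment of $\Lambda$ is positive at $Y'$. By local constancy, for all $y,y'\notin N$,
$$(\Lambda(y')-\Lambda(y))\cdot Y'\ge0.\tag{3}$$
Each $C_u$ is compact and connected, so $\Lambda$ is constant near it. By Proposition 1(iii), the constant is the same vector $\Lambda_0$ for all $u$. The attached rays meet these sets, so $\Lambda=\Lambda_0$ on the rays too.

Let $y'$ run out along ray $i$ in (3). This shows that coordinate $i$ of $\Lambda_0-\Lambda(y)$ is nonnegative. Exchanging the two points in (3) gives $(\Lambda(y)-\Lambda_0)\cdot Y\ge0$, where $y=\log Y$. Hence $\Lambda(y)=\Lambda_0$ for all $y\notin N$.

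But $\Lambda$ jumps across a generic point of $N$, since overlapping segments contribute with the same sign. This is a contradiction. ∎

### A.2 Six Regions

Call $w$ a *$k$-hub* if $-e_k+\eta e_i$ and $-e_k+\eta e_j$ are free at $w$. Then $-e_k+\delta e_l$ is free there for all $l\ne k$ and $0\le\delta\le\eta$. The straight paths in the two defining directions stay within $\eta$ of the ray $w-\mathbb R_+e_k$. Therefore
$$\text{if }w-\mathbb R_+e_k\text{ misses }O,\text{ then }w\text{ is a }k\text{-hub.}\tag{4}$$

For $b\in\Pi$, consider the straight line
$$\Gamma_i(b)=\{y:e^{y_i-b_i}=e^{y_j-b_j}+e^{y_k-b_k}\}.$$
In $\Pi$ it is a rounded corner with two branches,
$$b-re_j+\log(1+e^{-r})e_i\quad\text{and}\quad b-re_k+\log(1+e^{-r})e_i,\qquad r\ge0.$$
For $t,t'\ge R$, the *link* from $y=b-te_j$ to $w=b-t'e_k$ is the arc with $r\le t$ on the first branch and $r\le t'$ on the second. The link is *clear* if its distance from $K$ exceeds $\eta$.

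We define two families of sets.

- $Q_j$ consists of the points $y=b-te_j\notin O$ that have a clear link to a $k$-hub $b-t'e_k$, for some $k\ne j$.
- $G_k$ consists of the points $y$ such that, for some $t\ge0$, the point $y-te_k$ is a $k$-hub and the segment joining it to $y$ misses $O$.

These sets are built from Borel sets by countable unions, finite intersections and projections. So they are analytic, and hence Lebesgue measurable.

**Lemma 3.**

*(i) On any interval that is parallel to $e_k$ and misses $O$, membership in $Q_k$ is preserved by moving in direction $-e_k$. Membership in $G_k$ is preserved by moving in direction $e_k$.*

*(ii) Every point of $Q_i\cap Q_j$ is a $k$-hub and lies in $G_k$. Also, $Q_1\cap Q_2\cap Q_3=\emptyset$.*

*(iii) If $y\in G_k$ is farther than $2R+2$ from $K$, then $y+Re_k-Re_j\in Q_j$.*

*Proof.* For $r\ge R$, each branch is within $\eta$ of its asymptote. So a clear link stays clear when it is extended alongside an interval that misses $O$. This proves (i) for $Q_k$. The claim for $G_k$ is immediate.

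For (iii), take $b=y+Re_k$ and use the hub that witnesses $y\in G_k$. Each point of the resulting link is within $2R+1$ of $y$, or within $\eta$ of the segment from $y$ to the hub. So the link is clear.

For (ii), consider a clear link from $y$ to a $k$-hub $w$, translated so that $b=0$. In the coordinate order $(i,j,k)$, the two points correspond to
$$Y=(1,e^{-t},1),\qquad W=(1,1,e^{-t'}).$$
On the segment between them, the last two coordinates sum to a number in $[1,1+e^{-R}]$, and their ratio runs from $e^{-t}$ to $e^{t'}$. So the straight segment from $y$ to $w$ is within $\eta$ of the link, and it misses $K$.

Its direction is $e_j-\delta e_k$ at $y$ and $-e_k+\delta'e_j$ at $w$, with $0<\delta,\delta'\le1/(e^R-1)=\eta$. Thus every point of $Q_j$ has a free direction $e_j-\delta e_l$ with $l\ne j$ and $0<\delta\le\eta$.

In the basis $(e_i,e_j)$, a point of $Q_i\cap Q_j$ therefore has one free direction $(1,-\delta)$ or $(1+\delta,\delta)$. It has another of the same form with the coordinates exchanged. Their cone contains $(1+\eta,1)$ and $(1,1+\eta)$, so the point is a $k$-hub. It lies outside $O$, so it is in $G_k$. If it were also in $Q_k$, it would have two opposite free directions, contradicting Lemma 2. ∎

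### A.3 Large-Scale Limits

Normalize area so that $e_1$ and $e_2$ span area one. Write $\partial_k$ for the derivative in direction $e_k$.

Take any sequence of positive rules with marked states. Translate each picture and shrink it by a factor $\lambda$, where $\lambda\to\infty$ along the sequence. Put mass $h'/\lambda$ at one point of each shrunk obstacle. Suppose that these measures converge vaguely to a Radon measure $\mu$. Suppose also that the characteristic functions of the shrunk sets $Q_k$ and $G_k$ converge weak-* to $q_k$ and $g_k$. We call $(\mu,q,g)$ a *limit configuration*.

**Lemma 4.** *In every limit configuration:*

*(i) for $\alpha\in\{a_{ij},a_{ji}\}$, we have $\alpha\,\partial_kq_k\le\mu$ and $-\alpha\,\partial_kg_k\le\mu$, so these derivatives are Radon measures;*

*(ii) almost everywhere, $g_k=q_iq_j\in\{0,1\}$ and $g_kq_k=0$;*

*(iii) $g_k$ has locally bounded variation.*

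*Proof.* (i) Follow a line in direction $e_k$. By Lemma 3(i), $1_{Q_k}$ can rise only on leaving $O$, and $1_{G_k}$ can fall only on entering $O$. Each thickened obstacle meets the line in an interval, so it accounts for at most one such jump of each function.

Index these lines by $y_i-y_j$. By Lemma 1, the lines that meet one thickened obstacle form an interval of length at most $h'/\alpha$. Integrating over lines, shrinking, and passing to the limit gives (i).

Rises and falls alternate, so the same count gives a uniform estimate along the sequence:

$(\ast)$ In a bounded window, translating the shrunk set $Q_k$ or $G_k$ by $se_k$ changes it on an area $O(|s|)$.

(ii) A bounded window contains $O(\lambda)$ shrunk obstacles. So the points that were within $2R+2$ of $K$ occupy area $O(1/\lambda)$ after shrinking. By Lemma 3(iii) and $(\ast)$, the area of $G_k\setminus Q_j$ tends to zero in the window. Together with Lemma 3(ii), this shows that each of
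$$1_{Q_i}1_{Q_j}-1_{G_k},\qquad 1_{G_k}1_{Q_j}-1_{G_k},\qquad 1_{G_k}1_{Q_k}\tag{5}$$
tends to zero in $L^1_{\rm loc}$.

The first two products pass to the weak limit. To see this, let $\psi$ and $\psi'$ be bounded, weak-* convergent sequences that satisfy $(\ast)$ in two different directions. Let $A$ and $A'$ denote averaging over centered segments of length $s$ in those directions. For a smooth test function $\chi$,
$$\int\chi\psi\psi'=\int\chi(A\psi)(A'\psi')+O(s)=\int\chi(A'A\psi)\psi'+O(s).$$
The function $A'A\psi$ is an average over a parallelogram, so it converges pointwise and boundedly. Take the limit along the sequence, and then let $s\to0$.

We obtain $q_iq_j=g_k$ and $g_kq_i=g_kq_j=g_k$. Wherever $g_k>0$, these identities force $q_i=q_j=g_k=1$. Since $g_k$ takes only the values 0 and 1, $1_{G_k}$ converges strongly. The last expression in (5) then gives $g_kq_k=0$.

(iii) Suppose $g_k(y-se_i)=1$ and $g_k(y)=0$. Then
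$$1\le|q_i(y)-q_i(y-se_i)|+|g_k(y+se_j)-g_k(y-se_i)|+|q_j(y+se_j)-q_j(y)|.$$
Indeed, if the middle term vanishes, then $q_i(y-se_i)=q_j(y+se_j)=1$, while $q_i(y)q_j(y)=0$.

The three differences are taken in directions $e_i$, $e_k$ and $e_j$. By $(\ast)$, each has local integral $O(|s|)$. Using both signs of $s$ shows that $\partial_ig_k$ is a Radon measure. So is $\partial_kg_k$, by (i). ∎

By (ii), the three sets $\{g_k=1\}$ are disjoint up to null sets.

### A.4 The Cost of a Flat Boundary

Use the coordinates $(s,t)=(y_i-y_j,\ y_i-y_k)$, and write $\alpha=a_{ji}$ and $\beta=a_{ki}$. Then $\varphi_i=\alpha s+\beta t$. Define
$$D(A,B)=\{(s,t):e^{A-s}+e^{B-t}\le1\}.$$
Its boundary is $\Gamma_i(b)$ for $b=(A,B)$. It grows when $A$ or $B$ decreases.

**Lemma 5.** *If a thickened obstacle $C$ meets $D(A,B)$, then $C\subset D(A',B')$ for some $A'\le A$ and $B'\le B$ with*
$$\alpha(A-A')+\beta(B-B')\le h'.$$

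*Proof.* In the coordinates $(\xi,\zeta)=(e^{A-s},e^{B-t})$, the set $C$ is compact and convex. It contains a point $(\xi_0,\zeta_0)$ with $\xi_0+\zeta_0\le1$. The function $U=\alpha\log\xi+\beta\log\zeta$ varies by at most $h'$ on $C$. On $\{\xi+\zeta\le1\}$ it is maximized at $(\bar\alpha,\bar\beta)=(\alpha,\beta)/(\alpha+\beta)$.

Let $(\xi^*,\zeta^*)$ maximize $U$ on the convex hull of $C\cup\{(1,0),(0,1)\}$. Put $\rho=\bar\alpha/\xi^*$ and $\tau=\bar\beta/\zeta^*$. The first-order condition says that $\rho\xi+\tau\zeta\le1$ on this hull. In particular, $\rho,\tau\le1$.

Take $A'=A+\log\rho$ and $B'=B+\log\tau$. Then $C\subset D(A',B')$, and the cost to be bounded is
$$-\alpha\log\rho-\beta\log\tau=U(\xi^*,\zeta^*)-U(\bar\alpha,\bar\beta).$$
If the maximizer lies in $C$, the cost is at most $U(\xi^*,\zeta^*)-U(\xi_0,\zeta_0)\le h'$. If $\rho=\tau=1$, the cost is zero.

In the remaining case we may assume, by symmetry, that $\tau=1>\rho$. The maximizer then lies between $(0,1)$ and a point $(\xi,\zeta)\in C$ with $\rho\xi+\zeta=1$ and $\zeta\le\bar\beta$. The cost is
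$$\alpha\log\frac{\xi}{1-\zeta}\le\alpha\log\frac{\xi}{\xi_0}+\alpha\log\frac{1-\zeta_0}{1-\zeta}.$$
If $\zeta_0\ge\zeta$, the last term is nonpositive, and Lemma 1 bounds the first term by $h'$.

If $\zeta_0<\zeta$, the last term is at most $\beta\log(\zeta/\zeta_0)$, because $\alpha\log(1-r)+\beta\log r$ increases on $(0,\bar\beta]$. The cost is then at most $U(\xi,\zeta)-U(\xi_0,\zeta_0)\le h'$. ∎

For a nonzero linear function $n$ on $\Pi$, write $n_l=n(e_l)$, so that $n_1+n_2+n_3=0$. Let $\mathfrak s$ be the multiple of length on the line $\{n=0\}$ for which $\partial_l1_{\{n>0\}}=n_l\,\mathfrak s$.

**Lemma 6.** *Suppose that a limit configuration has $\mu=M\mathfrak s$, that $g_k=1$ on $\{n<0\}$, and that $q_j$ equals a constant $\bar q<1$ on $\{n>0\}$. If $n_k>0>n_j$, then*
$$a_{ji}\,n_k+a_{ki}(1-\bar q)\,|n_j|\le M .$$

*Proof.* Put $r_1=n_k$ and $r_2=|n_j|$. Then $n=r_2s-r_1t$. The segment from the origin to $(r_1,r_2)$ lies on $\{n=0\}$ and has $\mathfrak s$-mass one. We work in the translated pictures before shrinking, with $\lambda$ large.

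Call $A\in[-\lambda r_1,0]$ *good* if $\{A\}\times[\lambda r_2,2\lambda r_2]$ meets $Q_i\cap Q_j$ in positive length. Call $B\in[-\lambda r_2,0]$ *good* if $[\lambda r_1,2\lambda r_1]\times\{B\}$ meets the complement of $Q_j\cup O$ in positive length.

The first segments lie in $\{n<0\}$, and the second lie in $\{n>0\}$. By (5) and Fubini's theorem, the bad values of $A$ have measure $o(\lambda)$. The shrunk set $O$ has vanishing area. So the bad values of $B$ in $[-\tau\lambda r_2,0]$ have measure at most $\bar q\tau\lambda r_2+o(\lambda)$, uniformly in $\tau\in[0,1]$.

Suppose $A$ and $B$ are both good. Then $\Gamma_i((A,B))$ contains a link from a point outside $Q_j\cup O$ to a $k$-hub. By the definition of $Q_j$, this link is not clear. So some obstacle lies within $\eta$ of it.

Start at $(A,B)=(0,0)$ and repeat two steps.

1. Lower $A$ and $B$ to good values. In round $l$, do so while passing over good values of measure at most $2^{-l}$. If a coordinate has no good value left, lower it to the end of its range.
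2. Take an obstacle within $\eta$ of the link just described, and apply Lemma 5 to its thickening.

Stop as soon as $A\le-\lambda r_1$ or $B\le-\lambda r_2$.

Once an obstacle is used, its thickening stays inside $D(A,B)$, so it is never used again. All the links lie in a bounded set, so the process stops. Suppose it uses $N$ obstacles and ends at $-\lambda(\tau_1r_1,\tau_2r_2)$. Step 2 moves the coordinates by $O(1)$, so $\max(\tau_1,\tau_2)=1+o(1)$. Adding up the movements in both steps gives
$$\lambda\big[\alpha\tau_1r_1+\beta(1-\bar q)\tau_2r_2\big]\le h'N+o(\lambda).\tag{6}$$

Pass to a subsequence along which $\tau_1$ and $\tau_2$ converge. After shrinking, the obstacles used lie within $o(1)$ of a bounded part of
$$\{s\ge-\tau_1r_1,\quad t\ge-\tau_2r_2,\quad\min(s,t)\le0\}.$$
This closed set has $\mathfrak s$-mass $\min(\tau_1,\tau_2)$. Vague convergence and (6) therefore give
$$\alpha\tau_1r_1+\beta(1-\bar q)\tau_2r_2\le M\min(\tau_1,\tau_2).$$
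The left side is positive, so the minimum is positive. Dividing by it proves the lemma. ∎

### A.5 A Calibration

Since $a$ is a circulation,
$$a_{12}-a_{21}=a_{23}-a_{32}=a_{31}-a_{13}=:\kappa .$$
After exchanging two labels if necessary, $\kappa\ge0$. In a limit configuration, define the vector field
$$c=-a_{32}\,g_1e_1-a_{13}\,g_2e_2-a_{21}\,g_3e_3+\kappa\,(q_3e_3+g_2e_1).$$
By Lemma 4(ii), it takes a constant value $c_k$ on $\{g_k=1\}$:
$$c_1=-a_{32}e_1+\kappa e_3,\qquad c_2=-a_{31}e_2,\qquad c_3=-a_{21}e_3 .$$
Elsewhere it equals $\kappa q_3e_3$. The differences of the constants are
$$c_2-c_1=a_{23}e_1-a_{13}e_2,\quad c_3-c_2=a_{31}e_2-a_{21}e_3,\quad c_1-c_3=a_{12}e_3-a_{32}e_1.\tag{7}$$

We use the following standard consequence of the De Giorgi–Federer structure theorems and the differentiation of measures (Ambrosio, Fusco and Pallara, 2000, Theorems 2.22, 2.83, 3.59 and 3.61).

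**Fact.** *Let $g_1,g_2,g_3$ be characteristic functions of locally bounded variation in the plane. Let $\mathcal H$ be length restricted to the union of their reduced boundaries. The derivatives of each $g_l$ are absolutely continuous with respect to $\mathcal H$. Given finitely many Radon measures $\nu$, for $\mathcal H$-almost every $y$ there is a line through the origin such that, as $r\to0$:*

- *each $g_l(y+r\,\cdot)$ converges in $L^1_{\rm loc}$ to a function that is constant on each side of the line, and for some $l$ the two constants differ;*
- *each $r^{-1}\nu(y+r\,\cdot)$ converges vaguely to length on the line, multiplied by the density at $y$ of the part of $\nu$ that is absolutely continuous with respect to $\mathcal H$.*

**Lemma 7.** *In every limit configuration, $\operatorname{div}c\le\mu$.*

*Proof.* By Lemma 4, $\operatorname{div}c$ is a Radon measure. Its singular part with respect to $\mathcal H$ is that of $\kappa\,\partial_3q_3$. Since $0\le\kappa\le a_{12}$, Lemma 4(i) bounds this by the singular part of $\mu$. It remains to compare densities with respect to $\mathcal H$.

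Apply the Fact to $\mu$, $\operatorname{div}c$ and the measures $\partial_lq_l$. Magnify around a typical point, along a subsequence on which the $q_l$ also converge weak-*. Each fixed magnification is a limit configuration, obtained by recentering and replacing $\lambda$ with $r\lambda$. By a diagonal argument, the limit of the magnifications is one as well.

In this new configuration, $\mu=M\mathfrak s$ and $\operatorname{div}c=\Delta\mathfrak s$ on some line $\{n=0\}$. We must show that $\Delta\le M$.

Choose the sign of $n$ so that some $g_k$ equals one on $\{n<0\}$ and zero on $\{n>0\}$. Every $q_l$ is constant on the negative side, and $\partial_lq_l$ is a constant multiple of $\mathfrak s$. So whenever $n_l\ne0$, $q_l$ equals a constant $\bar q_l$ on the positive side. If $n_l=0$, set $\bar q_l=0$ by convention.

Write $n_l^\pm$ for positive and negative parts. We claim that, for each $j\neq k$,
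$$a_{ji}\,n_k^++a_{ki}(1-\bar q_j)\,n_j^-\le M.\tag{8}$$
If both terms are positive, this is Lemma 6. Otherwise it follows from Lemma 4(i), because $-\partial_kg_k=n_k\mathfrak s$ and $\partial_jq_j=-(1-\bar q_j)n_j\mathfrak s$.

Suppose first that some $g_j$ equals one on the positive side. Reversing $n$ if necessary, we may take $(k,j)$ to be $(1,2)$, $(2,3)$ or $(3,1)$. Then $\bar q_j=0$. By (7) and (8),
$$\Delta=n(c_j-c_k)=a_{ji}n_k-a_{ki}n_j\le M.$$

Otherwise every $g_l$ vanishes on the positive side, and $\Delta=\kappa\bar q_3n_3-n(c_k)$. There are three cases.

- If $k=3$, then $\Delta=(a_{21}+\kappa\bar q_3)n_3\le a_{12}n_3^+$. This is at most $M$, by (8) with $j=1$.
- If $k=1$, then $\Delta=a_{32}n_1-\kappa(1-\bar q_3)n_3$. This is at most $M$, by (8) with $j=3$ and $\kappa\le a_{12}$.
- If $k=2$, then
$$\Delta=(1-\bar q_3)\,a_{31}n_2+\bar q_3\,(a_{13}n_2-\kappa n_1).$$
By (8) with $j=3$, we have $a_{31}n_2\le M$. If $\bar q_3>0$, then $q_1q_3=g_2=0$ on the positive side forces $\bar q_1=0$. In that case, (8) with $j=1$ and $\kappa\le a_{23}$ gives $a_{13}n_2-\kappa n_1\le M$. So $\Delta\le M$. ∎

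### A.6 Completing the Proof

Take a sequence of positive rules with marked states and $S\to\infty$ along which $S^{-1}\sum_i\varphi_i(z_{v_i})$ converges. Translate so that $z_{v_1}=0$, and shrink by $\lambda=S$. The translation does not affect the sum, because $\sum_i\varphi_i=0$.

By Proposition 1(ii), all the shrunk sets $C_u$ lie in a fixed bounded set. Pass to a subsequence that yields a limit configuration and along which $z_{v_i}/S\to\bar z_i$. The measure $\mu$ consists of a total mass $h'$ in that bounded set, plus a mass $h'm_i/h$ per unit of $t$ along each ray $\bar z_i+te_i$.

Take a large ball whose radius does not depend on $\eta$. Outside it, the three rays divide the plane into three parts. In the part between rays $i$ and $j$, a half-line in direction $-e_k=e_i+e_j$ stays at a positive distance from the rays and from the bounded set. By (4), $g_k=1$ on this part, so $c=c_k$ there.

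Let $\Omega$ be a slightly larger ball, and let ray $i$ leave it at $y^i=\bar z_i+t_ie_i$. Orient the plane by $\det(e_1,e_2)=1$. Then
$$\det(e_1,y)=y_2-y_3,\qquad\det(e_2,y)=y_3-y_1,\qquad\det(e_3,y)=y_1-y_2 .$$
By (7), the outward flux of $c$ through the boundary of $\Omega$ is
$$\begin{aligned}
&\det(c_3,y^2-y^1)+\det(c_1,y^3-y^2)+\det(c_2,y^1-y^3)\\
&\qquad=\det(c_2-c_3,y^1)+\det(c_3-c_1,y^2)+\det(c_1-c_2,y^3)=\sum_i\varphi_i(y^i).
\end{aligned}$$
By the divergence theorem and Lemma 7, this flux is at most $\mu(\Omega)$. Since $\varphi_i(e_i)=m_i$,
$$\sum_i\varphi_i(\bar z_i)+\sum_im_it_i\ \le\ h'+\frac{h'}{h}\sum_im_it_i .$$
The $t_i$ are bounded independently of $\eta$. Letting $\eta\to0$ gives
$$\lim\frac1S\sum_i\varphi_i(z_{v_i})\le h .$$
Since $h>H(a)$ and the sequence were arbitrary, Proposition 3 follows. ∎
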